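\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\SC}[1]{\textnormal{\textsc{SC-to-}}\ensuremath{\mathcal{F}(#1)}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\cC}{\mathcal{C}}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\title{Subgraph Complementation to $H$-free graphs:\\ a dichotomy for every graph except the bull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgraph Complementation to $H$-free graphs asks whether one can complement a single induced subgraph of the input graph so that no induced copy of $H$ remains. Antony, Pal, Sandeep, and Subashini showed that the problem is NP-complete for all but 41 trees $H$, and left 37 trees open. We determine its complexity for every graph $H$ with one exception, the five-vertex bull. The problem is solvable in polynomial time if $H$ or its complement is edgeless or is an induced subgraph of $P_4$ or of $K_{1,3}+K_1$. For every other $H$ apart from the bull, it is NP-complete and has no subexponential-time algorithm under the Exponential Time Hypothesis. In particular, the classification for trees is complete: the problem is polynomial for trees with at most four vertices and NP-complete for all larger trees.
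\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Given a way of modifying graphs, a basic question is for which $H$ one can decide efficiently whether an input graph can be made $H$-free. For edge deletion, completion, and editing, complete answers are known~\cite{ASS17}. We study the question for \emph{subgraph complementation}, which takes a graph $G$ and a vertex set $S$, and produces the graph $G\oplus S$ by exchanging edges and non-edges inside $S$. We write \SC{H} for the problem of deciding whether $G\oplus S$ is $H$-free for some $S$.

The operation comes from work of Kami\'nski, Lozin, and Milani\v{c}~\cite{KLM09} on clique-width. Fomin, Golovach, Str{\o}mme, and Thilikos~\cite{FGST20} began its algorithmic study. Their results give polynomial-time algorithms for $H\in\{K_3,P_3,P_4\}$, and they asked about $P_5$. Antony et al.~\cite{AGPSSS22} gave an algorithm for every complete graph $H$, and proved NP-completeness for stars with at least six vertices and for paths and cycles with at least seven.

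The closest work to ours is that of Antony, Pal, Sandeep, and Subashini~\cite{APSS24}. They proved NP-completeness for every tree outside a list of 41 trees, of which 37 remained open. They also proved it for every 5-connected, prime, non-self-complementary graph with at least 18 vertices, and gave an algorithm for the paw. They identified self-complementary graphs as a main obstacle to a general dichotomy. Later, Antony, Pal, and Sandeep~\cite{APS25} solved the case in which a star and the diamond are forbidden together, and asked about $K_{1,3}$, $K_{1,4}$, and the diamond individually. See~\cite{GP25} for a recent summary of known results.

We settle all of these cases, and every other graph $H$ but one. The \emph{bull} is a triangle with pendant vertices attached to two of its vertices.

\begin{theorem}
\label{thm:main}
Let $H$ be a graph other than the bull.
\begin{enumerate}
\item If $H$ or $\co H$ is edgeless, or is an induced subgraph of $P_4$ or of $K_{1,3}+K_1$, then \SC{H} is solvable in polynomial time.
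\item Otherwise \SC{H} is NP-complete, and the Exponential Time Hypothesis (ETH) rules out an algorithm with running time $2^{o(|V(G)|)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:trees}
For a tree $T$, the problem \SC{T} is solvable in polynomial time if $T$ has at most four vertices. Otherwise it is NP-complete and, under the ETH, has no $2^{o(|V(G)|)}$-time algorithm.
\end{corollary}

So, of the 37 open trees, the claw $K_{1,3}$ is polynomial and the other 36, including $P_5$ and $K_{1,4}$, are hard. The theorem also gives hardness for the diamond, for all cycles of length at least four, and for every graph with at least six vertices that is neither complete nor edgeless. We have not been able to decide the case of the bull.

Most of the hardness comes from one reduction, given in Section~\ref{sec:general}. From~\cite{AGPSSS22,APSS24} we take the idea of using a copy of $\co H$ to keep a vertex out of $S$, and from~\cite{APSS24} that of using connectivity to confine a copy of $H$ to one gadget. The reduction for 5-connected graphs in~\cite{APSS24} substitutes $\co H$ for vertices, and this is why it needs $H$ to be prime and non-self-complementary. We instead glue gadgets along a hypergraph of large girth, a device familiar from Ramsey theory~\cite{NR76} and constraint satisfaction~\cite{FV98}. We replace the connectivity assumption by an extremal choice of a subgraph of $H$ or $\co H$. Section~\ref{sec:remaining} treats the hard graphs that have no such subgraph, and Section~\ref{sec:poly} gives the two new algorithms.

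\section{Preliminaries}
\label{sec:prelim}

\textbf{Graphs.}
All graphs are finite and simple. We write $\co G$ for the complement of $G$, $G[X]$ for the subgraph induced by $X$, and $G+F$ for a disjoint union. For an edge $e$, the graph $G-e$ is obtained by deleting $e$ and keeping its ends. The \emph{diamond} is $K_4-e$, and the \emph{paw} is $\co{P_3+K_1}$. For a vertex set $J$, the set $N[J]$ consists of $J$ and all neighbors of its vertices. Two disjoint vertex sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present. A 2-connected graph has at least three vertices, and any two of its edges lie on a common cycle. A maximal 2-connected subgraph is called a \emph{block}. A vertex outside a block has at most one neighbor in it.

\medskip\noindent\textbf{The problem.}
For a fixed graph $H$, we consider the following problem, which is clearly in NP.

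\begin{mdframed}
\textbf{\SC{H}:} Given a graph $G$, decide whether it has a \emph{solution}, that is, a set $S\subseteq V(G)$ for which $G\oplus S$ is $H$-free.
\end{mdframed}

We call the problem \emph{hard} if it is NP-complete and, under the ETH, has no $2^{o(|V(G)|)}$-time algorithm. Since $\co{G\oplus S}=\co G\oplus S$, the problems \SC{H} and \SC{\co H} are equivalent~\cite{AGPSSS22}. We use the next observation without further mention.

\begin{observation}
A solution contains at least two vertices of every induced copy of $H$ in $G$. It does not contain all vertices of any induced copy of $\co H$ in $G$.
\end{observation}

Our reductions start from \textsc{3-Coloring}. This problem is NP-complete and, under the ETH, cannot be solved in time $2^{o(n+m)}$ on graphs with $n$ vertices and $m$ edges~\cite{book}. Hence a polynomial-time reduction that outputs $O(n+m)$ vertices proves hardness.

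\medskip\noindent\textbf{Known results.}

\begin{proposition}[\cite{FGST20,AGPSSS22,APSS24}]
\label{pro:known}
\SC{H} is solvable in polynomial time if $H$ is a complete graph, $P_3$, $P_4$, or the paw.
\end{proposition}

A \emph{cycle of length $k\ge2$} in a hypergraph is a cyclic sequence of $k$ distinct vertices and $k$ distinct hyperedges, alternating, in which each hyperedge contains the two vertices next to it.

\begin{proposition}[\cite{EH66}]
\label{pro:girth}
For all $r,g\ge2$ there is a finite $r$-uniform hypergraph with no cycle of length at most $g$, such that every 2-coloring of its vertices has a monochromatic hyperedge.
\end{proposition}

A \emph{$(p,q)$-split partition} of $G$ is a partition $(P,Q)$ of $V(G)$ in which $G[P]$ has clique number at most $p$ and $G[Q]$ has independence number at most $q$.

\begin{proposition}[\cite{FHKM03}; see also~\cite{AGPSSS22,APS25}]
\label{pro:pq}
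For fixed $p$ and $q$, all $(p,q)$-split partitions of a graph can be listed in polynomial time.
\end{proposition}

\begin{proposition}[\cite{FH77}]
\label{pro:FH}
The vertex set of a graph with no induced $C_4$, $\co{C_4}$, or $C_5$ can be partitioned into a clique and an independent set.
\end{proposition}

Let $G$ be connected. Given a partition $(W_0,\dots,W_k)$ of $V(G)$ into nonempty parts, where $k\ge1$, let $F_i$ be the set of vertices of $W_i$ with a neighbor outside $W_i$. The \emph{frontier} of the partition is $F_0\cup\dots\cup F_k$. The partition has \emph{clique type} if $F_i$ is complete to $F_j$ whenever $i\ne j$. It has \emph{star type} if $F_0$ is complete to every other $F_i$ and $W_1,\dots,W_k$ are pairwise anticomplete. A \emph{split} is a partition of clique type into two parts. The next statement is Cunningham's split decomposition theorem. The partitions in it correspond to the edges and the degenerate nodes of the decomposition tree.

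\begin{proposition}[\cite{Cun82}; see also~\cite{GP12}]
\label{pro:cunningham}
For a connected graph $G$, one can compute in polynomial time a list of partitions of $V(G)$, each of clique type or star type, such that every split of $G$ arises by merging parts of a listed partition.
\end{proposition}

\section{A reduction for general graphs}
\label{sec:general}

This section is devoted to the following theorem.

\begin{theorem}
\label{thm:general}
If $H$ or $\co H$ contains an induced $C_4$ or an induced diamond, or if $H=C_5$, then \SC{H} is hard.
\end{theorem}

We first select an induced subgraph $B$, the \emph{core}, which occurs only once in $H$ and cannot be assembled from pieces of different gadgets. We then build the gadgets so that the intended solution destroys the core in each of them.

\subsection{Choosing a core}

A \emph{separating pair} of a graph $F$ is a pair of \emph{non-adjacent} vertices whose removal disconnects $F$. A 2-connected graph is \emph{rigid} if it has no separating pair. A 2-connected graph $F$ is \emph{firm} if, for every separating pair $\{u,v\}$, every component of $F-\{u,v\}$ contains a common neighbor of $u$ and $v$.

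Rigid graphs are firm. The triangle, the diamond, and $K_{p,q}$ with $p,q\ge3$ are rigid, and $K_{p,q}$ with $p,q\ge2$ is firm. The only firm cycles are $C_3$ and $C_4$. Adding edges preserves both properties: a separating pair of the new graph also separates the old one, and each new component is a union of old components.

\begin{lemma}
\label{lem:union}
Let $\cC$ be the class of rigid graphs or the class of firm graphs. Suppose that vertex sets $X_1$ and $X_2$ of a graph induce members of $\cC$, but $X_1\cup X_2$ does not. Then, after possibly exchanging $X_1$ and $X_2$, there is an independent set $Z$ with $|Z|\le2$ such that
\begin{enumerate}
\item $X_1\setminus Z$ is connected, and is disjoint from and anticomplete to $X_2\setminus Z$;
\item if $\cC$ is the class of firm graphs and $|Z|=2$, then no vertex of $X_1\setminus Z$ is complete to $Z$.
\end{enumerate}
In particular, if two sets inducing members of $\cC$ share an edge, then their union induces a member of $\cC$.
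\end{lemma}

\begin{proof}
Let $F$ be the graph induced by $X_1\cup X_2$. As $F\notin\cC$, there is an independent set $Z$ with $|Z|\le2$ such that $F-Z$ is disconnected. Let $P$ be a component of $F-Z$. In the firm case with $|Z|=2$, we can choose $Z$ and $P$ so that no vertex of $P$ is complete to $Z$.

Suppose that $P$ meets $X_i$. If $F[X_i]-Z$ were disconnected, then $Z$ would be a separating pair of $F[X_i]$. This is impossible in the rigid case. In the firm case, $P$ would contain a component of $F[X_i]-Z$, and hence a vertex complete to $Z$. So $X_i\setminus Z\subseteq P$. Since $P$ is not all of $F-Z$, it meets only one of the two sets, say $P=X_1\setminus Z$. This gives (i) and (ii). Finally, (i) implies $X_1\cap X_2\subseteq Z$, so the two sets share no edge.
\end{proof}

Let $H$ be as in Theorem~\ref{thm:general}. If $H=C_5$, put $B=H$. Otherwise, define $\cC$ as follows. If $H$ or $\co H$ has a non-complete rigid induced subgraph with at least five vertices, then $\cC$ is the class of rigid graphs. If not, then $\cC$ is the class of firm graphs. Among all non-complete induced subgraphs of $H$ and of $\co H$ that belong to $\cC$, choose $B$ to maximize, in this order,
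\begin{enumerate}
\item the number $b$ of its vertices,
\item the number of its edges,
\item the number of vertices of the block (of $H$ or $\co H$, respectively) that contains it.
\end{enumerate}
We have $b\ge5$ in the rigid case. In the firm case $b\ge4$, because $C_4$ and the diamond are firm. Replacing $H$ by $\co H$ if necessary, we assume that $B$ lies in $H$. Let $B^+$ be the block of $H$ containing $B$. Note that $B$ is firm unless $H=C_5$.

\begin{lemma}
\label{lem:unique}
Let $H'\in\{H,\co H\}$, and let $X$ induce a copy of $B$ in $H'$. Then
\begin{enumerate}
\item no other set induces a copy of $B$ in $H'$;
\item $H'-e$ is $B$-free for every edge $e$ of $H'[X]$;
\item no vertex outside $X$ is adjacent in $H'$ to both ends of an edge of $H'[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is trivial for $H=C_5$. Otherwise, we claim that $X$ is the only set of $b$ vertices that induces a member of $\cC$ in $H'$. Suppose that $X'$ is another one. The graph $H'[X\cup X']$ is not complete and has more than $b$ vertices, so it is not in $\cC$. Apply Lemma~\ref{lem:union}, with $\{X_1,X_2\}=\{X,X'\}$.

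We have $|X_2\setminus Z|\ge b-2$. We also have $|X_1\setminus Z|\ge3$. Otherwise $b=4$, we are in the firm case, and $Z$ is a non-adjacent pair inside $X_1$. By 2-connectivity, the other two vertices of $X_1$ are then complete to $Z$, contrary to Lemma~\ref{lem:union}(ii).

In $\co{H'}$, the sets $X_1\setminus Z$ and $X_2\setminus Z$ are complete to each other. Both have size at least 3 in the rigid case, and at least 2 in the firm case. So their union induces a member of $\cC$ in $\co{H'}$ with at least $b+1$ vertices. It is not complete, as $X_1\setminus Z$ contains an edge of $H'$. This contradicts the choice of $b$, and proves the claim and (i).

A set inducing $B$ in $H'-e$ induces a member of $\cC$ in $H'$, so it equals $X$. But $X$ spans too few edges in $H'-e$. This proves (ii). A vertex violating (iii) lies in a triangle that shares an edge with $X$, so by Lemma~\ref{lem:union} it could be added to $X$, contrary to the choice of $b$.
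\end{proof}

Let $xy$ be an edge of $H'\in\{H,\co H\}$, and let $u,v$ be non-adjacent vertices of a graph $F$. To \emph{attach} $H'-xy$ at $u,v$ is to take a new copy of $H'-xy$ and identify $x$ with $u$ and $y$ with $v$. The other vertices of the copy are its \emph{inner} vertices. The edge $xy$ is \emph{safe} if this operation turns every $B$-free graph $F$ into a $B$-free graph.

\begin{lemma}
\label{lem:safe}
$H$ has a safe edge. If $B$ is a cycle, then every edge of an induced copy of $B$ in $H$ or $\co H$ is safe.
\end{lemma}

\begin{proof}
Let $xy$ be an edge of an induced copy of $B$ in $H'$. Suppose that attaching $H'-xy$ to a $B$-free graph creates an induced copy $B'$ of $B$. By Lemma~\ref{lem:unique}(ii), $B'$ has both an inner vertex and a vertex outside the attached graph. As $B'$ is 2-connected, $\{x,y\}$ is a separating pair of $B'$, and some component of $B'-\{x,y\}$ consists of inner vertices.

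This is impossible if $B$ is rigid. It is also impossible if $H=C_5$, since $B'$ would contain the whole path $H'-xy$ and a sixth vertex. So $B$ is firm, and $B'$ contains an inner vertex adjacent to both $x$ and $y$. By Lemma~\ref{lem:unique}(iii), it follows that an edge lying in no triangle of its copy of $B$ is safe. This covers $B=C_4$.

It remains to find a safe edge when $B$ is firm but not rigid, and every edge of $B$ lies in a triangle of $B$. Here $\cC$ is the class of firm graphs, so
\begin{equation}
\label{eq:norigid}
\text{neither $H$ nor $\co H$ has a non-complete rigid induced subgraph with five or more vertices.}
\end{equation}
Let $\{s,t\}$ be a separating pair of $B$, and let $P$ be a smallest component of $B-\{s,t\}$. If $|P|=1$, the edges at $P$ lie in no triangle of $B$. If $|P|\ge3$, the complement of $B-\{s,t\}$ violates~\eqref{eq:norigid}. So $P$ is an edge $xy$, where $x$, say, is adjacent to $s$ and $t$. Since $xs$ and $xt$ lie in triangles of $B$, the vertex $y$ is also adjacent to $s$ and $t$. Thus $\{x,y,s,t\}$ induces a diamond. By~\eqref{eq:norigid} and Lemma~\ref{lem:union}, no other vertex of $H$ is adjacent to both ends of an edge of this diamond.

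We claim that $xy$ is safe. If not, then the copy $B'$ above contains $s$ or $t$, say $s$. The edge $xs$ lies in a triangle of $B'$. Its third vertex belongs to the attached graph, because $s$ is an inner vertex. But $x$ and $s$ have no common neighbor in $H-xy$.
\end{proof}

The next lemma gives three ways to destroy the core. They will encode the three colors.

\begin{lemma}
\label{lem:choice}
There are distinct vertices $c,x_1,x_2,x_3$ of $B$ such that $H\oplus\{c,x_i\}$ is $B$-free for $i=1,2,3$. If $B$ is not a cycle, they can be chosen with $c$ adjacent to $x_1$, $x_2$, and $x_3$.
\end{lemma}

\begin{proof}
If $B$ is not a cycle, take a vertex $c$ with three neighbors in $B$, and apply Lemma~\ref{lem:unique}(ii). If $B$ is a cycle, let $x_1,x_2$ be the neighbors in $B$ of a vertex $c$, and let $x_3$ be any other vertex of $B$. Only $H\oplus\{c,x_3\}$ needs to be checked. For $H=C_5$, it has five vertices and six edges, so it is $B$-free.

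Let $B=C_4$. By the second criterion in the choice of $B$, the graph $\co H$ is diamond-free. By Lemma~\ref{lem:unique}(i), an induced $C_4$ in $H\oplus\{c,x_3\}$ must use the new edge $cx_3$. It therefore gives an induced path $c\,a\,a'\,x_3$ in $H$. The vertices $a,a'$ lie outside $B$, and by Lemma~\ref{lem:unique}(iii) they are anticomplete to $\{x_1,x_2\}$. Then $\{a,a',x_1,x_2\}$ induces a diamond in $\co H$, a contradiction.
\end{proof}

Copies of $\co H$ can be used freely in our gadgets if $\co H$ is $B^+$-free. The following lemma provides a substitute in the other case, which includes all self-complementary graphs covered by Theorem~\ref{thm:general}.

\begin{lemma}
\label{lem:selfcomp}
If $\co H$ contains an induced copy of $B^+$, then $H$ has a vertex $z$ such that $D=H\oplus(V(H)\setminus\{z\})$ is $B^+$-free.
\end{lemma}

\begin{proof}
Let $Y=V(B^+)$, and let $Y'$ induce $B^+$ in $\co H$. By the third criterion in the choice of $B$, the graph $\co H[Y']$ is a block of $\co H$. Put $A=Y\setminus Y'$, $A'=Y'\setminus Y$, $M=Y\cap Y'$, and $s=|A|=|A'|$. Each vertex of $A'$ has at most one $H$-neighbor in $Y$, and each vertex of $A$ has at most one $\co H$-neighbor in $Y'$. Counting the pairs in $A\times A'$ gives $s^2\le2s$, so $s\le2$.

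Suppose that $s=2$. Then equality holds in this count. So the edges of $H$ between $A$ and $A'$ form a perfect matching, and in $H$ the set $M$ is complete to $A$ and anticomplete to $A'$. The set $A'$ is independent in $H$, since otherwise $H[Y\cup A']$ would be 2-connected. Likewise, $A$ is independent in $\co H$. As $H[Y]$ and $\co H[Y']$ have equally many edges, so do $H[M]$ and $\co H[M]$. Hence $|M|\ne2$.

Since $|Y|\ge4$, we have $|M|\ge3$ for every value of $s$. A vertex outside $Y\cup Y'$ would have at most one neighbor and at most one non-neighbor in $M$. So $V(H)=Y\cup Y'$.

If $s\ge1$, then the vertices of $A'$ have degree at most one in $H$, and those of $A$ have degree at most one in $\co H$. Take $z\in A'$. It has degree at most one in $D$, and $D-z=\co H-z$. A 2-connected subgraph of $D$ therefore avoids $z$ and $A$, and has fewer than $|Y|$ vertices.

If $s=0$, then $H=B^+$ is self-complementary, and we need $D\not\cong H$. Let $h=|V(H)|$, and let $z$ have minimum degree $d$ in $H$. The average degree of $H$ is $(h-1)/2$, and $D$ has $|E(H)|-(h-1-2d)$ edges. So we are done unless $H$ is regular of degree $d=(h-1)/2$. In that case, every neighbor of $z$ has degree $d+1$ in $D$.
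\end{proof}

\subsection{The reduction}

Let $h=|V(H)|$. Fix a safe edge $xy$ of $H$, and call a copy of $H-xy$ a \emph{link}. Fix $c,x_1,x_2,x_3$ as in Lemma~\ref{lem:choice}. We say that $H$ is \emph{special} if $\co H$ contains an induced $B^+$. In that case, we also fix $z$ and $D$ as in Lemma~\ref{lem:selfcomp}, and an edge $e^*$ of the induced copy of $B$ in $\co H$.

\begin{construction}
\label{con:general}
Given a graph $\Gamma$, we build a graph $G$ from the following parts.
\begin{itemize}
\item \emph{The frame.} Take a copy $Q_v$ of $H$ for each $v\in V(\Gamma)$, and one more copy $Q_0$. Identify the vertices $c$ of all these copies. Write $x_{v,i}$ and $x_{0,i}$ for the copies of $x_i$. If $H$ is special, add a copy $Q^*$ of $\co H$, and identify one end of $e^*$ with $c$. Call the other end $x^*$.

\item \emph{Blocked pairs.} The following non-adjacent pairs of frame vertices are \emph{blocked}:
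\begin{enumerate}[label=(\alph*)]
\item $\{x_{v,i},x_{w,i}\}$, for all $vw\in E(\Gamma)$ and $i\in\{1,2,3\}$;
\item $\{a,a'\}$, for all $v\in V(\Gamma)$, $a\in V(Q_v)\setminus\{c,x_{v,1},x_{v,2},x_{v,3}\}$, and $a'\in V(Q_0)\setminus\{c\}$.
\end{enumerate}

\item \emph{An OR-gadget} for a blocked pair $\{u,u'\}$. Start with $U_0=\{u\}$ and $U_0'=\{u'\}$. For $i=0,\dots,h-1$ and every $(p,p')\in U_i\times U_i'$, attach two links at $p,p'$. Put the inner vertices of one link into $U_{i+1}$ and those of the other into $U_{i+1}'$. Note that $U_{i+1}$ is anticomplete to $U'_{i+1}$. The \emph{ports} of the gadget are the vertices of $U_h$.

\item \emph{A NAND-gadget.} If $H$ is not special, this is a new copy of $\co H$, and all its vertices are \emph{ports}. If $H$ is special, start with $W_0=V(Q^*)$. For $i=0,\dots,h-1$ and every $w\in W_i$, take a new copy of $D$, identify its vertex $z$ with $w$, and put its other vertices into $W_{i+1}$. The \emph{ports} are the vertices of $W_h$.

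\item \emph{Assembly.} Let $r$ be the total number of ports of one OR-gadget and one NAND-gadget. Fix an $r$-uniform hypergraph $\mathcal H$ as in Proposition~\ref{pro:girth}, with $g=h$. For every blocked pair, take a new copy of $\mathcal H$. For each of its hyperedges, add an OR-gadget for this pair and a NAND-gadget, and identify their $r$ ports bijectively with the vertices of the hyperedge.
\end{itemize}
\end{construction}

The gadgets and $\mathcal H$ depend only on $H$. So $G$ has $O(|V(\Gamma)|+|E(\Gamma)|)$ vertices, and can be built in polynomial time. The purpose of the assembly is to prevent a solution from containing both vertices of a blocked pair.

We record two properties of $G$. First, an edge of a gadget joins vertices whose level indices $i$ differ by at most one. Hence \emph{every port is at distance at least $h$ from the frame}. Second, two gadgets share at most one port, and no gadget adds an edge between frame vertices. Hence \emph{all the copies of $H$, $\co H$, $H-xy$, and $D$ used above are induced subgraphs of $G$}.

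\begin{lemma}
\label{lem:general-if}
If $\Gamma$ is 3-colorable, then $G$ has a solution.
\end{lemma}

\begin{proof}
Let $\varphi$ be a proper coloring with colors $1,2,3$. Let $K$ consist of the vertices $x_{v,\varphi(v)}$ for $v\in V(\Gamma)$, the vertex $x_{0,1}$, and, if $H$ is special, $x^*$. Put $S=K\cup\{c\}$ and $G'=G\oplus S$. The graphs $G$ and $G'$ differ only inside the frame, and $K$ is a clique of $G'$. No blocked pair lies in $S$, so all blocked pairs are non-adjacent in $G'$. We show that $G'$ is $B^+$-free, which implies that it is $H$-free.

\medskip\noindent\emph{Claim 1: The frame induces a $B$-free graph in $G'$.}

If $B$ is not a cycle, then $c$ is anticomplete to $K$ in $G'$. So $G'[S]$ is $B$-free, as $B$ is connected and not complete. If $B$ is a cycle, then $G'[S]$ is $B$-free because it is a clique together with one vertex.

We now add the copies $Q_v$, $Q_0$, and $Q^*$ one at a time. Each such copy $Q$ meets the graph built so far in $\{c,k\}$ for some $k\in K$. In $G'$ it induces $Q\oplus\{c,k\}$, which is $B$-free by Lemmas~\ref{lem:choice} and~\ref{lem:unique}(ii). So a new induced copy $B'$ of $B$ is disconnected by removing $c$ and $k$, and one of the resulting components lies outside $Q$.

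If $B$ is a cycle, this forces $c$ and $k$ to be non-adjacent in $G'$. Then $ck$ is an edge of the copy of $B$ in $Q$. It is safe by Lemma~\ref{lem:safe}, a contradiction. If $B$ is not a cycle, then $B'$ is firm and $\{c,k\}$ is a separating pair of it. So $c$ and $k$ have a common neighbor in the frame outside $Q$. But all such neighbors of $k$ belong to $K$, which is anticomplete to $c$. This proves Claim~1.

\medskip
Let $G^\circ$ be built in the same way as $G'$, but without identifying ports of different gadgets.

\medskip\noindent\emph{Claim 2: $G^\circ$ is $B^+$-free.}

Start with the frame of $G'$ and attach the links of all OR-gadgets, level by level. Each link is attached at a non-adjacent pair. By Claim~1 and the safety of $xy$, the resulting graph is $B$-free, and hence $B^+$-free. The NAND-gadgets are then added in pieces, each a copy of $\co H$ (if $H$ is not special) or of $D$ (if it is). Each piece is $B^+$-free and meets the graph built so far in at most one vertex. As $B^+$ is 2-connected, no induced copy of it arises. This proves Claim~2.

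\medskip
Suppose that a set $Y$ induces $B^+$ in $G'$. If $Y$ contains no port, it also induces $B^+$ in $G^\circ$, contrary to Claim~2. So $Y$ contains a port. Since $G'[Y]$ is connected and $|Y|\le h$, the set $Y$ avoids the frame.

Suppose that $G'[Y]$ has edges in two different gadgets. Then some cycle of length at most $h$ in $G'[Y]$ uses both of these edges. Cut the cycle into maximal paths, each lying in one gadget. Consecutive paths meet at a port. They belong to different hyperedges, because the two gadgets of one hyperedge are disjoint outside the frame. As these ports are distinct, we get a closed trail in the incidence graph of $\mathcal H$ through at most $h$ ports. It contains a cycle of $\mathcal H$ of length at most $h$, which is impossible. So $G'[Y]$ lies in a single gadget, and again occurs in $G^\circ$. This contradiction completes the proof.
\end{proof}

\begin{lemma}
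\label{lem:general-onlyif}
If $G$ has a solution, then $\Gamma$ is 3-colorable.
\end{lemma}

\begin{proof}
Let $S$ be a solution. First, every NAND-gadget has a port outside $S$. This is clear if $H$ is not special. If $H$ is special, then $W_0$ induces $\co H$, so it has a vertex outside $S$. Suppose that $w\in W_i\setminus S$ with $i<h$. If all other vertices of the copy of $D$ attached at $w$ were in $S$, that copy would become $H$ in $G\oplus S$. So $W_{i+1}\not\subseteq S$, and by induction $W_h\not\subseteq S$.

Next, suppose that $S$ contains a blocked pair, and consider any OR-gadget for it. If $p\in U_i\cap S$ and $p'\in U_i'\cap S$ with $i<h$, then each link attached at $p,p'$ has an inner vertex in $S$, since otherwise it would become $H$. By induction, $S$ meets $U_h$. So every hyperedge in the copy of $\mathcal H$ for this pair has a vertex in $S$ and a vertex outside $S$. This contradicts the choice of $\mathcal H$. Hence $S$ contains no blocked pair.

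The set $S$ contains two vertices of $Q_0$, and thus one other than $c$. The pairs of type~(b) now give $S\cap V(Q_v)\subseteq\{c,x_{v,1},x_{v,2},x_{v,3}\}$ for every $v\in V(\Gamma)$. Since $S$ contains two vertices of $Q_v$, we can choose $\varphi(v)$ with $x_{v,\varphi(v)}\in S$. The pairs of type~(a) ensure that $\varphi$ is a proper coloring.
\end{proof}

Lemmas~\ref{lem:general-if} and~\ref{lem:general-onlyif} together prove Theorem~\ref{thm:general}.

\section{The remaining hard graphs}
\label{sec:remaining}

Up to complementation, the hard graphs not covered by Theorem~\ref{thm:general} are stars, possibly with one additional isolated vertex. We first give a reduction for them, and then show that nothing else remains.

\subsection{Stars}

\begin{theorem}
\label{thm:star}
For every $t\ge4$, both \SC{K_{1,t}} and \SC{K_{1,t}+K_1} are hard.
\end{theorem}

For $K_{1,t}$ with $t\ge5$, this was proved in~\cite{AGPSSS22}. The following construction works for all $t\ge4$. A \emph{pad} is a new clique of $t$ vertices.

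\begin{construction}
\label{con:star}
Let $\Gamma$ be a graph with at least one edge. The graph $G$ is the disjoint union of a \emph{main part}, described in the first two items, and a \emph{guard}.
\begin{itemize}
\item For each $v\in V(\Gamma)$, introduce vertices $o_v$, $k_v$, and $z_{v,i},y_{v,i}$ for $i=1,2,3$. Make $o_v$ adjacent to $k_v,z_{v,1},z_{v,2},z_{v,3}$ and complete to $t-4$ pads. Add the edges $z_{v,i}y_{v,i}$.
\item For each $vw\in E(\Gamma)$ and $i=1,2,3$, introduce a vertex $p_{vw,i}$ adjacent to $y_{v,i}$ and $y_{w,i}$. Make the set $P$ of all these vertices a clique. Make $P$ complete to one new vertex $k$ and to $t-3$ pads.
\item The guard has a pad $C$, which is complete to two new vertices $g,g'$ and to $t-2$ other pads. In addition, $g$ is complete to $t-3$ further pads.
\end{itemize}
\end{construction}

The guard forces every solution to be independent in the main part.

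\begin{lemma}
\label{lem:star-if}
If $\Gamma$ is 3-colorable, then $G\oplus S$ is $K_{1,t}$-free for some $S$.
\end{lemma}

\begin{proof}
Given a proper coloring $\varphi$, put
\[
S=\{g,g',k\}\cup\{k_v,\,z_{v,\varphi(v)} : v\in V(\Gamma)\}\cup\{y_{v,i} : v\in V(\Gamma),\ i\ne\varphi(v)\}.
\]
This set is independent in $G$, so it is a clique in $G\oplus S$. It suffices to cover each neighborhood in $G\oplus S$ by at most $t-1$ cliques.
\begin{itemize}[itemsep=0pt]
\item For $g$, use $S$, $C$, and its $t-3$ further pads.
\item For a vertex of $C$, use $\{g,g'\}$ and the $t-2$ pads complete to $C$, adding $C$ to one of them.
\item For $o_v$, use its $t-4$ pads, $\{k_v,z_{v,\varphi(v)}\}$, and the other two vertices $z_{v,i}$ as singletons.
\item For $p_{vw,i}$, at least one of $y_{v,i},y_{w,i}$ is in $S$. So two cliques cover these two vertices and $k$. Use also the $t-3$ pads complete to $P$, adding $P$ to one of them.
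\end{itemize}
Every other vertex has its neighborhood covered by $S$ and at most two more cliques, and $3\le t-1$.
\end{proof}

\begin{lemma}
\label{lem:star-onlyif}
If $G\oplus S$ is $K_{1,t}$-free for some $S$, then $\Gamma$ is 3-colorable.
\end{lemma}

\begin{proof}
Both the main part and the guard contain an induced $K_{1,t}$, so $S$ meets both. No pad lies inside $S$, since it would form an induced $K_{1,t}$ in $G\oplus S$ with any vertex of $S$ from the other part. Choose in each pad a \emph{representative} outside $S$.

The representative of $C$ is the center of an induced $K_{1,t}$ in $G$ whose leaves are $g$, $g'$, and $t-2$ representatives. Hence $g,g'\in S$. Suppose that $S$ contains both ends of an edge of the main part. These two vertices and the $t-2$ representatives adjacent to $g$ are then the leaves of an induced $K_{1,t}$ with center $g$ in $G\oplus S$. So $S$ is independent in the main part.

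Consider the star with center $o_v$ whose leaves are $k_v,z_{v,1},z_{v,2},z_{v,3}$ and $t-4$ representatives. It has two vertices in $S$, and both must be leaves. So we can choose $\varphi(v)$ with $z_{v,\varphi(v)}\in S$. If $\varphi(v)=\varphi(w)=i$ for an edge $vw$, then $y_{v,i},y_{w,i}\notin S$. The star with center $p_{vw,i}$ and leaves $y_{v,i}$, $y_{w,i}$, $k$, and $t-3$ representatives then has at most one vertex in $S$, a contradiction. So $\varphi$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
The two lemmas give the result for $K_{1,t}$. Let $H=K_{1,t}+K_1$, and map an instance $G$ of \SC{K_{1,t}} to $G+\co H$. The graph $\co H$ has independence number two. So if $G\oplus S$ is $K_{1,t}$-free, then so is $(G+\co H)\oplus S$, which is therefore $H$-free. Conversely, a solution $S$ of $G+\co H$ for \SC{H} omits a vertex of $\co H$. This vertex stays anticomplete to $V(G)$, so $G\oplus(S\cap V(G))$ is $K_{1,t}$-free.
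\end{proof}

\subsection{Putting the reductions together}

\begin{lemma}
\label{lem:classify}
If neither $H$ nor $\co H$ contains an induced $C_4$ or an induced diamond, then $H$ or $\co H$ is edgeless, $P_4$, $C_5$, the bull, $K_{1,t}$, or $K_{1,t}+K_1$, for some $t\ge1$.
\end{lemma}

\begin{proof}
Suppose that $H$ contains an induced $C_5$ and a further vertex $v$. If $v$ has two non-adjacent neighbors on the cycle, then these three vertices and the cycle vertex between the two neighbors induce $C_4$ or a diamond. So $v$ has at most two neighbors on the cycle. The same argument in $\co H$ shows that it has at most two non-neighbors there, which is absurd. Thus $H=C_5$, or $H$ is $C_5$-free.

In the latter case, we may assume that the clique number of $H$ is at least its independence number. By Proposition~\ref{pro:FH}, $V(H)$ is partitioned into a maximum clique $K$ and an independent set $I$. As $H$ is diamond-free, each vertex of $I$ has at most one neighbor in $K$. If $|I|\le1$, then $\co H$ is edgeless, a star, or a star plus an isolated vertex.

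Let $|I|\ge2$, so that $|K|\ge2$. As $\co H$ is diamond-free, for any two vertices of $I$, at most one vertex of $K$ is adjacent to neither. Hence $|K|\le3$. If $|K|=3$, then the vertices of $I$ are pendant at distinct vertices of $K$. For $|I|=2$ this is the bull. For $|I|=3$, the set $I$ and any vertex of $K$ induce a diamond in $\co H$. If $|K|=2$, then $H$ has no independent set of size three, which forces $H=P_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $H$ be a graph other than the bull that is not covered by part~(i). If Theorem~\ref{thm:general} does not apply, then by Lemma~\ref{lem:classify} one of $H,\co H$ is $K_{1,t}$ or $K_{1,t}+K_1$. We have $t\ge4$, since part~(i) covers $t\le3$. So Theorem~\ref{thm:star} applies.
\end{proof}

\section{Polynomial-time algorithms}
\label{sec:poly}

Up to complementation, Proposition~\ref{pro:known} covers every graph in Theorem~\ref{thm:main}(i) except $K_{1,3}$ and $K_{1,3}+K_1$. We treat these two in turn. As in~\cite{AGPSSS22,APS25}, we find a part of the solution by listing $(p,q)$-split partitions. We then decide the rest by 2-SAT.

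\subsection{The claw}

\begin{theorem}
\label{thm:claw}
\SC{K_{1,3}} is solvable in polynomial time.
\end{theorem}

The algorithm distinguishes solutions $S$ by the clique number of $G[S]$. Neighborhoods below are taken in $G$, and all claws are induced. We start with two subroutines.

\begin{lemma}
\label{lem:claw-independent}
One can decide in polynomial time whether $G$ has an independent solution.
\end{lemma}

\begin{proof}
Let $S$ be independent in $G$. A claw of $G\oplus S$ meets $S$ in a clique, that is, in at most one vertex or in its center and one leaf. In the first case it is a claw of $G$. In the second case it induces $P_3+K_1$ in $G$, and $S$ contains the middle vertex of the path and the isolated vertex. So the independent solutions are exactly the sets $S$ such that
\begin{enumerate}
\item $S$ does not contain both ends of an edge;
\item $S$ contains at least two of the three leaves of every claw of $G$;
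\item $S$ does not contain both the middle vertex and the isolated vertex of an induced $P_3+K_1$ of $G$.
\end{enumerate}
Condition (ii) says that $S$ meets every pair of leaves. So all three conditions are expressed by clauses with two literals.
\end{proof}

\begin{lemma}
\label{lem:claw-edge}
Let $J=\{a,b\}$ be an edge of $G$, and let $J\subseteq S_1\subseteq N[J]$, where no vertex of $S_1$ is adjacent to both $a$ and $b$. One can decide in polynomial time whether $G$ has a solution $S$ with $S\cap N[J]=S_1$.
\end{lemma}

\begin{proof}
Put $R=V(G)\setminus N[J]$, and let $S$ be such a solution. If $s\in R\cap S$ had a neighbor $w\in R\setminus S$, then $\{s,a,b,w\}$ would be a claw of $G\oplus S$. So $S\cap R$ is a union of components of $G[R]$.

Introduce a Boolean variable for each component of $G[R]$. An assignment defines the set $S$ consisting of $S_1$ and the true components. Impose the following constraints.
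\begin{enumerate}
\item For every set of four vertices meeting at most two components, forbid each assignment to these components under which the set is a claw of $G\oplus S$.
\item If a vertex of $N[J]\setminus S_1$ has neighbors in three distinct components, require that at least two of these three components are true.
\end{enumerate}
These constraints form a 2-CNF formula of polynomial size, and every solution of the required form satisfies it.

Conversely, let $S$ come from a satisfying assignment, and suppose that $G\oplus S$ has a claw. By~(i), the claw has three vertices in distinct components. They are independent in $G$, so they cannot induce $P_3$ in $G\oplus S$. They are therefore the leaves, and at least two of them, say $p$ and $q$, lie outside $S$. The center $w$ is adjacent to $p$ and $q$ in $G$, so $w\in N[J]\setminus J$. If $w\notin S_1$, then (ii) is violated. If $w\in S_1$, then in $G$ it is non-adjacent to one of $a,b$, say to $b$. Now $\{w,b,p,q\}$ is a claw of $G\oplus S$ meeting only two components, which violates~(i).
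\end{proof}

\begin{mdframed}
\textbf{Algorithm for \SC{K_{1,3}}.} Answer YES if one of the following steps finds a solution, and NO otherwise.
\begin{description}[itemsep=0pt]
\item[Step 1:] Look for an independent solution, using Lemma~\ref{lem:claw-independent}.
\item[Step 2:] For every clique $J$ of size five, test the set of all vertices with at least three neighbors in $J$.
\item[Step 3:] For every clique $J$ with $2\le|J|\le4$, and every $(4,8)$-split partition $(S_1,T_1)$ of $G[N[J]]$ with $J\subseteq S_1$, do the following. If $|J|\ge3$, test $S_1$. If $|J|=2$ and no vertex of $S_1$ is adjacent to both vertices of $J$, apply Lemma~\ref{lem:claw-edge}.
\end{description}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
The algorithm runs in polynomial time by Proposition~\ref{pro:pq}, and every YES answer is correct. Let $S$ be a solution. If $S$ is independent, then Step~1 succeeds.

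Suppose that $G[S]$ has a clique $J$ of size five. Then $J$ is independent in $G\oplus S$, where every vertex has at most two neighbors in $J$. So, in $G$, vertices outside $S$ have at most two neighbors in $J$, and vertices of $S$ have at least three. Step~2 finds $S$.

Otherwise, let $J$ be a maximum clique of $G[S]$, so that $2\le|J|\le4$. Each vertex of $J$ has at most two neighbors in any independent set of $G-S$. So $(N[J]\cap S,\,N[J]\setminus S)$ is a $(4,8)$-split partition, and Step~3 considers it. If $|J|\ge3$, then $S\subseteq N[J]$, since any other vertex of $S$ would form a claw of $G\oplus S$ with three vertices of $J$. If $|J|=2$, then $G[S]$ is triangle-free, and Lemma~\ref{lem:claw-edge} applies. In both cases Step~3 succeeds.
\end{proof}

\subsection{The claw with an isolated vertex}

\begin{theorem}
\label{thm:clawplus}
\SC{K_{1,3}+K_1} is solvable in polynomial time.
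\end{theorem}

We work with the complement $H=\co{K_{1,3}+K_1}$, which is $K_4$ with a pendant vertex. Like the algorithm for the paw in~\cite{APSS24}, ours treats connected and disconnected outcomes separately. The next lemma plays the role that Olariu's description of paw-free graphs~\cite{Ola88} has there.

\begin{lemma}
\label{lem:structure}
Every connected $H$-free graph is $K_9$-free or $(K_3+K_1)$-free.
\end{lemma}

\begin{proof}
Let $K$ be a clique of size nine. A vertex outside $K$ with a neighbor in $K$ has at most two non-neighbors in $K$, since a neighbor and three non-neighbors would give an $H$. Suppose that some vertex has no neighbor in $K$. By connectivity, some such vertex $v$ is adjacent to a vertex $u$ with a neighbor in $K$. Then $v$, $u$, and three neighbors of $u$ in $K$ induce $H$. So every vertex is adjacent to at least seven vertices of $K$, and any four vertices have a common neighbor in $K$. An induced $K_3+K_1$ would therefore extend to an induced $H$.
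\end{proof}

\begin{lemma}
\label{lem:starpartition}
Let $(W_0,\dots,W_k)$ be a partition of star type of a connected graph $G$. For $I\subseteq\{1,\dots,k\}$, put $S_I=F_0\cup\bigcup_{i\in I}F_i$. One can decide in polynomial time whether some $S_I$ is a solution.
\end{lemma}

\begin{proof}
First test all $I$ with $|I|\le3$. Suppose that $S_I$ is a solution with $|I|\ge4$, and that $W_i\ne F_i$ for some $i\in I$. By connectivity, some $p\in W_i\setminus F_i$ has a neighbor $q\in F_i$. Then $p$, $q$, and one vertex from each of three other sets $F_j$ with $j\in I$ induce $H$ in $G\oplus S_I$, a contradiction. So it remains to consider subsets $I$ of $I_0=\{i\ge1 : W_i=F_i\}$.

Let $I\subseteq I_0$. In $G\oplus S_I$, the set $\bigcup_{i\in I}W_i$ is anticomplete to the remaining vertices, so an induced $H$ lies inside or outside it. The parts $W_i$ with $i\in I$ are pairwise complete, and $\co H$ has only two components. The parts $W_i$ with $i\notin I\cup\{0\}$ are pairwise anticomplete, and $H$ has independence number two. Hence every induced $H$ meets at most two of $W_1,\dots,W_k$.

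Take a Boolean variable for each $i\in I_0$, expressing that $i\in I$. For each set of five vertices meeting at most two of $W_1,\dots,W_k$, forbid the assignments under which it induces $H$. This gives a 2-CNF formula whose satisfying assignments are exactly the sets $I\subseteq I_0$ for which $S_I$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clawplus}]
Since $H$ is connected, deleting an $H$-free component of $G$ does not change the answer. So assume that $G$ is nonempty and that each of its components contains an induced $H$. Let $S$ be a solution, and put $G'=G\oplus S$. We give a polynomial-time test for each possible form of $G'$. Each test succeeds only on yes-instances, so it suffices to run them all.

If $G'$ is $(K_3+K_1)$-free, then the algorithm of Theorem~\ref{thm:claw} accepts $\co G$. This test is sound because $(K_3+K_1)$-free graphs are $H$-free. If $G'$ is $K_9$-free, then $(V(G)\setminus S,\,S)$ is an $(8,8)$-split partition of $G$, and we find $S$ by Proposition~\ref{pro:pq}. By Lemma~\ref{lem:structure}, these two tests cover the case in which $G'$ is connected.

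Suppose that $G'$ is disconnected. Every component of $G'$ meets $S$, since otherwise it would be an $H$-free component of $G$. Let $V_1$ be the vertex set of one component of $G'$, and let $V_2=V(G)\setminus V_1$. The edges of $G$ between $V_1$ and $V_2$ are exactly all the pairs between the nonempty sets $S\cap V_1$ and $S\cap V_2$. In particular $G[S]$ is connected. As every component of $G$ meets $S$, the graph $G$ is connected too. Thus $(V_1,V_2)$ is a split of $G$ with frontier $S$.

This split arises by merging parts of a partition listed by Proposition~\ref{pro:cunningham}. If that partition has clique type, then $S$ is its frontier, which we can test directly. If it has star type, then $S=S_I$ for some $I$, and we apply Lemma~\ref{lem:starpartition}.
\end{proof}

Proposition~\ref{pro:known} and Theorems~\ref{thm:claw} and~\ref{thm:clawplus} prove Theorem~\ref{thm:main}(i). Corollary~\ref{cor:trees} follows, because the trees covered by part~(i) are exactly $P_1$, $P_2$, $P_3$, $P_4$, and $K_{1,3}$.

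\section{Concluding remarks}
\label{sec:conclusion}

We have classified \SC{H} for all trees, and for all other graphs $H$ except the bull. The bull is self-complementary and contains neither $C_4$ nor a diamond, so it has no core in the sense of Section~\ref{sec:general}. Every proper induced subgraph of the bull gives a polynomial-time solvable problem, and Theorem~\ref{thm:main} shows that every graph properly containing it gives a hard one. Deciding whether \SC{\mathrm{bull}} is solvable in polynomial time or NP-complete would complete the dichotomy.

\begin{thebibliography}{99}
\small
\bibitem{AGPSSS22} D.~Antony, J.~Garchar, S.~Pal, R.~B. Sandeep, S.~Sen, and R.~Subashini. On subgraph complementation to $H$-free graphs. \emph{Algorithmica} 84 (2022), 2842--2870.

\bibitem{APS25} D.~Antony, S.~Pal, and R.~B. Sandeep. Algorithms for subgraph complementation to some classes of graphs. \emph{Inform. Process. Lett.} 188 (2025), 106530.

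\bibitem{APSS24} D.~Antony, S.~Pal, R.~B. Sandeep, and R.~Subashini. Cutting a tree with subgraph complementation is hard, except for some small trees. \emph{J. Graph Theory} 107 (2024), 126--168. arXiv:2202.13620.

\bibitem{ASS17} N.~R. Aravind, R.~B. Sandeep, and N.~Sivadasan. Dichotomy results on the hardness of $H$-free edge modification problems. \emph{SIAM J. Discrete Math.} 31 (2017), 542--561.

\bibitem{Cun82} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 214--228.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}, Chapter 14. Springer, 2015.

\bibitem{EH66} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{FHKM03} T.~Feder, P.~Hell, S.~Klein, and R.~Motwani. List partitions. \emph{SIAM J. Discrete Math.} 16 (2003), 449--478.

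\bibitem{FV98} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{FH77} S.~F\"oldes and P.~L. Hammer. Split graphs. \emph{Congr. Numer.} 19 (1977), 311--315.

\bibitem{FGST20} F.~V. Fomin, P.~A. Golovach, T.~J.~F. Str{\o}mme, and D.~M. Thilikos. Subgraph complementation. \emph{Algorithmica} 82 (2020), 1859--1880.

\bibitem{GP12} E.~Gioan and C.~Paul. Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. \emph{Discrete Appl. Math.} 160 (2012), 708--733.

\bibitem{GP25} J.~Guti\'errez and S.~Pal. The minimum subgraph complementation problem. arXiv:2512.23687, 2025.

\bibitem{KLM09} M.~Kami\'nski, V.~V. Lozin, and M.~Milani\v{c}. Recent developments on graphs of bounded clique-width. \emph{Discrete Appl. Math.} 157 (2009), 2747--2761.

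\bibitem{NR76} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Partitions of vertices. \emph{Comment. Math. Univ. Carolin.} 17 (1976), 85--95.

\bibitem{Ola88} S.~Olariu. Paw-free graphs. \emph{Inform. Process. Lett.} 28 (1988), 53--54.
\end{thebibliography}

\end{document}
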